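\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\nil}{\texttt{nil}}
\newcommand{\Above}{\textsc{Above}}
\newcommand{\Below}{\textsc{Below}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Maintaining the Persistent Homology of Time Series\\ at the Cost of the Net Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We maintain the persistence diagram of a time series under adjustments, insertions, deletions, cuts, and concatenations in worst-case time $O(\log n+k\log(2+n/k))$. Here $n$ is the number of critical items, and $k$ is the number of points in which the diagrams before and after the operation differ. The same bound holds if we also maintain and count the arrows that encode the merge tree, except for the redundant ones into the essential point. Both bounds are optimal on a pointer machine with linear space, for every $k$. For the diagram with all arrows, we improve the running time of banana trees, and we prove that their bound does not extend to geometric trees in this model.
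\end{abstract}

\section{Introduction}\label{sec:intro}

Persistent homology summarizes a function by the levels at which components of its sublevel and superlevel sets appear and merge \cite{CEH09,EdHa10}. For a time series, the summary is a pairing of minima with maxima, drawn as the points of the \emph{persistence diagram}. Arrows between the points record which component absorbs which, and they turn it into the \emph{augmented} diagram. Both can be computed in linear time \cite{CEHO24,Gli23}.

When the data changes, we would like to pay only for the part of the diagram that changes with it. Vineyards \cite{CEM06} process one swap of two values at a time, which for graphs takes logarithmic time \cite{DHP23}. The best previous bounds for time series are those of the \emph{banana trees} of Cultrera di Montesano, Edelsbrunner, Henzinger, and Ost \cite{CEHO24}; see \cite{OCE25} for experiments. With $n$ critical items, they cut or concatenate lists in time $O(\log n+k_2)$, where $k_2$ is the number of points and arrows in which the augmented diagrams before and after the operation differ. They adjust, insert, or delete an item in time $O(\log n+K+k')$. Here $K$ adds up all changes met while the value travels continuously to its destination, and $k'$ is the change in the transitive closure of the arrows when a new pair is created. Each of $K$ and $k'$ can be linear in $n$ while $k_2$ is constant. In turn, $k_2$ can be linear while only a constant number of points change.

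We charge an operation for its net effect. Let $k_0\le k_1\le k_2$ count, respectively, the points that change, the points and arrows that change apart from arrows into the essential point, and all points and arrows that change. Write
\[
  \varphi(k)=\log n+k\log(2+n/k), \qquad \varphi(0)=\log n .
\]
Our algorithms are deterministic, use linear space, and have worst-case bounds.
\begin{enumerate}
\item The points can be maintained in time $O(\varphi(k_0))$ per operation, and the points together with the arrows between non-essential points in time $O(\varphi(k_1))$ (Theorem~\ref{thm:sweep}).
\item Both bounds are optimal on a pointer machine with linear space, for all $1\le k\le n$, even with amortization and randomization (Theorem~\ref{thm:lower}). In particular, $O(\log n+k_0)$ and $O(\log n+k_1)$ cannot be achieved.
\item The diagram with all arrows can be maintained in optimal time $O(\log n+k_2)$ under every operation except \emph{retractions}, which lower or delete a maximum, or raise or delete a minimum. These take time $O(\min\{\log n+K,\varphi(k_2)\})$ (Theorem~\ref{thm:walk}). No operation is asymptotically slower than with banana trees, and $k'$ disappears.
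\item If lists may be glued into geometric trees, then $\Omega(\varphi(k_2))$ time is necessary in the same model (Corollary~\ref{cor:trees}). This gives a negative answer to the question in \cite{CEHO24} whether the running time of banana trees carries over to such trees.
\end{enumerate}
We do not settle whether retractions can be done in time $O(\log n+k_2)$.

Several ingredients come from earlier work. We encode the diagram by the triplets of Smirnov and Morozov \cite{SmMo20}. The linked lists we call fans are essentially the trails of a banana tree, and charging work on the sublevel sets to changes for the superlevel sets is an idea of \cite{CEHO24}. Sharing search paths to get $k\log(n/k)$ goes back to Brown and Tarjan \cite{BrTa79}. De~Man, Dhulipala, and Gowda \cite{DDG25} use alternating searches to get a bound of this form for edge insertions in dendrograms, where $k$ counts changed edges of the dendrogram. Our lower bounds follow the counting method of Chazelle \cite{Cha90}; see also \cite{ChLi04}.

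\head{Outline.}
Section~\ref{sec:background} defines the diagrams and the operations, and Section~\ref{sec:overview} gives an overview. Sections~\ref{sec:ds} and~\ref{sec:alg} present the data structures and the algorithms. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:discussion} lists what remains open.

\section{Background}\label{sec:background}

\subsection{Lists and Their Diagrams.}

A \emph{list} is a finite sequence of \emph{items} with distinct real values, $f(i)$, which we interpolate linearly. The words \emph{lower} and \emph{higher} always refer to values. An interior item is a \emph{maximum} if it is higher than both neighbors, and a \emph{minimum} if it is lower than both. The maxima, the minima, and the endpoints are the \emph{critical} items.

A maximum, $c$, has a \emph{valley} on each side: the longest run of items that starts next to $c$ and stays lower than $c$. The lowest items of the two valleys are the \emph{targets} of $c$. The higher target is the \emph{partner} of $c$, and the lower one is its \emph{parent}. When the sublevel set grows past $f(c)$, the valleys merge and the component born at the partner dies. So $c$ contributes the point whose coordinates are the values of its partner and of itself. We call this \emph{Phase One}. \emph{Phase Two} applies the same definitions to $-f$, which gives every minimum two targets and a point. We say \emph{hill} for a valley of $-f$. Finally, the \emph{essential point} pairs the lowest with the highest item. These points form the extended persistence diagram of \cite{CEH09}, which we call the \emph{plain diagram}. The phases are symmetric, so we usually describe only the first.

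The parent of $c$ is either the lowest item of the list or the partner of exactly one maximum. We draw an arrow from the point of $c$ to the essential point in the first case, and to the point of that maximum in the second. With the arrows of both phases, we get the \emph{augmented diagram} of \cite{CEHO24}, where it is described by the nesting of windows \cite{BCES24}. The \emph{pruned diagram} omits the arrows into the essential point. This loses no information, since they leave exactly the non-essential points that have no other outgoing arrow.

We maintain the diagrams explicitly. Every maximum and minimum has a pointer to its partner, and this pointer can be reversed in constant time. For the pruned and augmented diagrams, it also has a pointer to its parent, which is \nil{} if the arrow is omitted.

\subsection{Operations and Their Cost.}\label{sec:cost}

We keep a collection of lists. An operation \emph{adjusts} the value of an item, \emph{inserts} or \emph{deletes} an item, \emph{cuts} a list into two, or \emph{concatenates} two lists. It is given pointers to the items at which it acts, and it keeps the values within each list distinct. We write $n$ for the number of critical items in the lists involved. The numbers $k_0,k_1,k_2$ are the sizes of the symmetric differences between the plain, pruned, and augmented diagrams of these lists before and after the operation.

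Suppose an item is a maximum before and after an operation and keeps its value. If its partner changes, then its old point disappears. If only its parent pointer changes, then an arrow appears or disappears. Hence $O(k_i+1)$ pointers change in the representation of the corresponding diagram.

For an adjustment of $z$, let the value travel continuously from the old to the new one. Let $K$ be the number of times a target of a maximum or minimum changes, ignoring the moments at which $z$ passes one of its neighbors. For the insertion or deletion of an interior item, the value starts or ends between those of the neighbors. Up to a constant factor, $K$ is at most the accumulated change of \cite{CEHO24}. Three examples separate the measures.
\begin{itemize}
\item In the list $p+1,\,0,\,z,\,-1,1,-2,2,\ldots,-p,p$, raise $z$ from $\frac12$ to $p+\frac12$. Then $k_2=O(1)$, but the parent of $z$ changes $p-1$ times on the way.
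\item In the list $p,-p,\ldots,2,-2,1,-1,\,p+1$, insert $0.6,\,0.4$ after $-1$. Then $k_2=O(1)$, but the new point of Phase One has $p$ ancestors, so $k'=\Omega(p)$.
\item Cut the list $1,3,2,5,4,7,6,\ldots$ in the middle. Then $k_1=O(1)$ and $k_2=\Theta(n)$.
\end{itemize}

Our algorithms run on a pointer machine and only compare values. Like the dictionaries of \cite{CEHO24}, they assume that two items of a list can be compared by position in constant time. We use this only to find the critical items next to a given item. Without the assumption, a balanced tree on all items does this job, and $n$ becomes the number of all items.

\section{Technical Overview}\label{sec:overview}

\noindent\textbf{Two Staircases.}
An operation acts at one gap in the list. Only maxima that are higher than everything between them and the gap can have their targets affected. For each level, consider the lowest item that can be reached from the gap, on one side, without climbing to this level. This gives two descending staircases, one per side, and the changes are determined by which of the two is lower at each level.

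\head{Sweeping and Walking.}
The pairs that change belong to the steps of the staircase that is currently higher. We can therefore jump from one change to the next with a constant number of searches in a balanced tree, however many steps of the other staircase lie in between. We call this a \emph{sweep}. If all arrows are stored, we can also \emph{walk} along both staircases in constant time per step. Except in a retraction, every step we need to pass is paid for by a change in one of the two phases.

\head{Lower Bounds.}
Joining a short list to a long one can force us to locate $k$ levels in a long staircase. If there are many lists of both kinds, then linear space cannot hold shortcuts for all combinations. A high item at the end of the long list lets us do the concatenation before these changes are triggered.

\section{Data Structures}\label{sec:ds}

We keep all items in a doubly-linked list. In addition, we use a search tree and the pointers that represent the diagram.

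\subsection{Search Tree.}

The critical items of a list are the leaves of a 2-3 tree, in list order, and each node stores the lowest and the highest leaf below it. The root thus holds the essential point. Leaves are inserted, deleted, and changed, and trees are split and joined, in time $O(\log n)$. Targets are critical items, and dropping the non-critical items does not change them.

A \emph{side} is a sequence $X=x_1,x_2,\ldots$ of consecutive leaves, read from some leaf to one of the two ends of the list. A \emph{record} of $X$ is an item higher than all earlier ones. The query $\Above(t)$ returns the first item of $X$ with value at least $t$, together with the lowest item before it. Symmetrically, $\Below(s)$ returns the first item with value less than $s$, together with the highest item before it. If there is no such first item, the queries return the lowest or highest item of $X$. We write $t^+$ for a level infinitesimally above $t$.

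\begin{lemma}[Monotone Queries]\label{lem:queries}
On a fixed side, $q$ queries $\Above(t)$ with non-decreasing $t$ take total time $O(\varphi(q))$, and so do $q$ queries $\Below(s)$ with non-increasing $s$.
\end{lemma}
\begin{proof}
Put the $O(\log n)$ maximal subtrees that cover $X$ on a stack, with the one containing $x_1$ on top. To answer $\Above(t)$, inspect the top subtree. If all its leaves are lower than $t$, pop it and update the lowest item popped so far. Otherwise, return it if it is a leaf, and replace it by its children if it is not, and continue. The stack is kept for the next query. Only ancestors of answers are replaced, each at most once. There are at most $\min\{q,n/2^j\}$ of them at height $j$, which sums to $O(\varphi(q))$. The other query is symmetric.
\end{proof}

In particular, the targets of any one maximum or minimum can be computed in time $O(\log n)$.

For one case of Theorem~\ref{thm:walk}, we need the catenable priority queues with attrition of Kejlberg-Rasmussen et al.\ \cite{KTT12,KTTTY13}, with constant block size. They delete the minimum of a queue, and they form the catenation $\{e\in Q_1\mid e<\min Q_2\}\cup Q_2$, in constant worst-case time each. Built from the functional deques of \cite{KaTa99}, they leave their arguments intact. The following application is as in \cite{KTT12}; see also \cite{BrTs11}.

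\begin{proposition}[Listing Records]\label{prop:records}
The search tree can be extended, within the same space and update time, so that the $q$ records of a side with values in a given interval are listed in order in time $O(\log n+q)$.
\end{proposition}
\begin{proof}
For each direction and each phase, a node stores the records among its leaves in a queue, highest first. This queue arises from those of the children by at most two catenations, which take constant time and additional space. For the interval $(t,w)$, catenate the queues of the $O(\log n)$ subtrees that cover the items before the answer to $\Above(w)$, and extract records until reaching $t$.
\end{proof}

\subsection{Anchors and Fans.}

Every item owns one \emph{anchor} per phase. A pointer to a target points to its anchor, and the anchor points to its owner. By exchanging anchors, two items can therefore exchange all incoming pointers in constant time. For the plain and pruned diagrams, the anchor also points back to the maximum whose partner it is.

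For the augmented diagram, each maximum stores its two targets, and one comparison tells the partner from the parent. The maxima with target $a$ form two \emph{fans}, one to the left and one to the right of $a$. Each fan is a doubly-linked list ordered by distance from $a$, and its outer end is attached to the anchor of $a$. Values increase outward along a fan, because the valley of a member contains all members closer to $a$.

\begin{lemma}[Fans]\label{lem:fans}
The predecessor of $c$ in a fan of $a$ is the highest maximum between $c$ and $a$, and there is none if there is no such maximum. If $a$ is the partner of a maximum, then this is the highest member of the two fans of $a$.
\end{lemma}
\begin{proof}
Let $c'$ be the highest maximum between $c$ and $a$. It is higher than all items between $c'$ and $a$, so one of its valleys contains $a$. This valley is contained in that of $c$, so $a$ is a target of $c'$. A member between $c$ and $c'$ would be higher than $c'$, which is impossible. For the second claim, let $a$ be the partner of $c$. If a valley of a higher maximum contains $a$, then it also contains the parent of $c$, which is lower than $a$.
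\end{proof}

Thus the search tree finds the place of a maximum in a fan in time $O(\log n)$, and partner pointers can be reversed in constant time.

\section{Algorithms}\label{sec:alg}

\subsection{Reduction to Steps.}\label{sec:steps}

Inserting or deleting an endpoint is a concatenation or cut involving a list of one item. An interior item is inserted with a value between those of its neighbors, which changes nothing, and is then adjusted. Deletion is the reverse. It remains to treat adjustments, cuts, and concatenations.

To adjust $z$, we change its value monotonically and pause just before and just after it passes the value of a neighbor. This gives at most two \emph{switches}, in which $z$ passes a neighbor and no other item, and at most three \emph{moves}, in which it passes no neighbor. The next lemma shows that this subdivision creates no extra work: apart from $O(1)$ items, every pointer that changes in a move also differs before and after the operation.

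\begin{lemma}[No Return]\label{lem:return}
Let $c$ be a maximum other than $z$ and its neighbors. While the value of $z$ changes monotonically, none of the pointers of $c$ returns to an earlier setting.
\end{lemma}
\begin{proof}
Let the value, $v$, of $z$ increase from $-\infty$. The valleys of $c$ can only shrink and their values can only grow. So the values of the targets, the partner, and the parent are non-decreasing, and no item other than $z$ can recur. If $z$ is a target, then it was so for all smaller $v$, with the same other target. Hence $z$ is the parent for one interval of $v$ and the partner for another.

For the setting \nil, let $g$ be the lowest item other than $z$. If $z$ is initially in no valley of $c$, then the targets never change, and the parent pointer is \nil{} either never or exactly for $v>f(g)$. Otherwise, it is \nil{} for $v<f(g)$, and from then on exactly as long as $g$ remains in a valley.
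\end{proof}

\head{Switches.}
Suppose $z$ passes its neighbor $x$. A valley of a third item contains both of them or neither, so only the lower of the two can be its target, and a symmetric statement holds for hills. We remove the pointers out of $z$ and $x$, exchange their anchors, and update their leaves. If $z$ or $x$ is now a maximum or minimum, we compute its pointers and its places in the fans. This takes time $O(\log n)$.

\head{Moves, Cuts, and Concatenations.}
A move of a non-critical item changes nothing. Otherwise, let $u<w$ be the two values of $z$, in whichever order they are taken, and refer to \emph{state $u$} and \emph{state $w$}. We call the place of $z$ the \emph{gap}, and we let $A$ and $B$ be the two sides read from the gap outward, without $z$. In Phase One, there are three cases.
\begin{itemize}
\item If $z$ is a maximum, we have a \emph{barrier step}.
\item If $z$ is a minimum, or an endpoint lower than its neighbor, we have a \emph{pit step}. In the second case, one side is empty.
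\item If $z$ is an endpoint higher than its neighbor, then it is never a target and nothing changes.
\end{itemize}
For a cut or concatenation, $A$ and $B$ are the leaves of the two separate lists, read outward from the gap between them. Let $u$ be the larger of their first values and $w=\infty$. In state $u$ the lists are joined, and in state $w$ they are separate. We regard this as a barrier step, and we do the same in Phase Two.

The item $z$ in a move, and the first items of $A$ and $B$ in a cut or concatenation, are \emph{exceptional}. We compute their pointers directly, in time $O(\log n)$.

\subsection{Changes in a Step.}

Write $X$ for either side and $Y$ for the other. A \emph{peak} of $X$ is a non-exceptional maximum that is a record of $X$, and its \emph{level} is its value. The valleys of the other non-exceptional maxima do not reach the gap, so their targets are the same in both states. A peak has an \emph{outer target}, which lies away from the gap and is the same in both states, and an \emph{inner target}. The peak is \emph{changing} if its inner targets in the two states are different items.

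Let $\ell_X(t)$ be the lowest item in the longest prefix of $X$ whose values are less than $t$. If this prefix is empty, we use a dummy item of value $\infty$. Let $\ell(t)$ be the lower of $\ell_A(t)$ and $\ell_B(t)$. A peak of $X$ at level $t$ is a \emph{corner} if its outer target is lower than $\ell_X(t)$, and a \emph{drop} if its outer target is lower than $\ell(t)$. Above the value of $x_1$, the item $\ell_X(t)$ changes exactly at the corners, where it becomes the outer target of the corner. We get $\ell_X(t)$ from $\Above(t)$. Given $a=\ell_X(t)$, the first corner at level $t$ or higher is the highest item before the first item lower than $a$, so we get it from $\Below(f(a))$.

In a barrier step, we say that $X$ \emph{loses} and $Y$ \emph{wins} at level $t>u$ if $\ell_X(t)$ is higher than $\ell_Y(t)$. A side that loses keeps losing at least until its own next corner.

\begin{lemma}[Barrier Steps]\label{lem:barrier}
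A peak of $X$ at level $t$ is changing iff $u<t<w$ and $X$ loses at $t$. Its inner target is then $\ell_Y(t)$ in state $u$ and $\ell_X(t)$ in state $w$, and its partner changes iff it is a corner.
\end{lemma}
\begin{proof}
In state $v\in\{u,w\}$, the inner valley stops at the gap if $t<v$, and it continues through the prefix of $Y$ below $t$ if $t>v$. For joined lists and $t<u$, the first statement holds because $u$ is then the first value of $Y$. Since $z$ is not the lowest item of a valley, the inner target is $\ell_X(t)$ for $t<v$ and $\ell(t)$ for $t>v$. This gives the first two claims. If a changing peak is not a corner, then its outer target is the partner in both states. If it is a corner, then its partner in state $w$ is $\ell_X(t)$, which is not a target in state $u$.
\end{proof}

In a pit step, the first items of $A$ and $B$ are higher than $w$. For $s\le w$, let $\tau(s)$ be the level of the drop at which $\ell$ becomes lower than $s$, with $\tau(s)=\infty$ if there is none. One query $\Below(s)$ per side finds it.

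\begin{lemma}[Pit Steps]\label{lem:pit}
A peak at level $t$ is changing iff $\tau(w)<t\le\tau(u)$. Its inner target is then $z$ in state $u$ and $\ell(t)$ in state $w$. The partner of a peak changes only if it is a drop with $\tau(w)\le t\le\tau(u)$, and it does change if both inequalities are strict.
\end{lemma}
\begin{proof}
The inner valley consists of $z$ and the two prefixes below $t$. So the inner target is the lower of $z$ and $\ell(t)$, and it changes iff $u<f(\ell(t))<w$. If the peak is not a drop, then its partner is its outer target in both states. If it is a drop, then its outer target is $\ell(t^+)$, and its partner is the one with the middle value among $\ell(t^+)$, $z$, and $\ell(t)$. This is $\ell(t^+)$ in both states if $t<\tau(w)$, and $\ell(t)$ in both states if $t>\tau(u)$. For $\tau(w)<t<\tau(u)$, it is $\ell(t^+)$ in state $u$ and $\ell(t)$ in state $w$.
\end{proof}

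\subsection{Sweeping.}\label{sec:sweep}

\noindent\textbf{Barrier Steps.}
The sweep looks for corners if we maintain the plain diagram, and for peaks otherwise.
\begin{tabbing}
m\=mm\=mm\=\kill
\> $t=u$;\\
\> \texttt{loop} let $X$ be the side that loses at $t^+$;\\
\>\> let $c$ be the lowest corner (peak) of $X$ above $t$;\\
\>\> \texttt{if} $c$ does not exist \texttt{or} $f(c)>w$ \texttt{then exit endif};\\
\>\> $t=f(c)$; report $c$ with $\ell_X(t)$, $\ell_Y(t)$, and $\ell_X(t^+)$\\
\> \texttt{forever}.
\end{tabbing}
The lowest peak above $t$ is the answer to $\Above(t^+)$, unless this is the last item of $X$. No corner of $X$ lies between $t$ and $f(c)$, so $X$ loses throughout this interval, and it loses up to $w$ if the loop exits. By Lemma~\ref{lem:barrier}, the sweep reports exactly the peaks whose partner changes, or exactly the changing peaks, respectively. The report determines the new pointers: the outer target of a corner is $\ell_X(t^+)$, and any other peak keeps its partner and has its inner target as parent.

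\head{Pit Steps.}
We list the drops from $\tau(w)$ to $\tau(u)$, going from a drop at level $t$ to the one at level $\tau(f(\ell(t^+)))$. By Lemma~\ref{lem:pit}, they include all peaks whose partner changes, and at most two others. If there are arrows, we also list all peaks with $\tau(w)<t\le\tau(u)$, together with $\ell(t)$. A listed drop has outer target $\ell(t^+)$, and any other listed peak keeps its partner and has its inner target as parent.

In either kind of step, we make $O(1)$ queries per report, and they form $O(1)$ monotone sequences. By Lemma~\ref{lem:queries}, a sweep with $q$ reports takes time $O(\varphi(q))$.

\head{Pruning.}
The pruned diagram needs two modifications. First, we must skip the changing peaks whose inner target is the lowest item of their list in both states. They keep their partner, and their parent pointer stays \nil. There are none in the barrier step of a move, in which the lowest item does not change. In a cut or concatenation, they are the changing peaks at levels at which $\ell_A$ and $\ell_B$ are the lowest items of $A$ and $B$. In a pit step, they are the changing peaks at levels at which $\ell$ is the lowest item of $A\cup B$. In both cases, we stop the sweep on reaching these levels. Every changing peak reported earlier has a new partner or a new parent pointer. Indeed, if its partner stays, then its parents in the two states are its two inner targets, which are different and not both replaced by \nil.

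Second, a parent pointer can change although the parent, $a$, does not, namely if $a$ is the lowest item of its list in only one state. There are at most two such items. Consider the state in which $a$ is not the lowest. The maxima with parent $a$ are the maxima that are records of the two sides read from $a$ and are lower than the maximum with partner $a$. We list them with monotone queries. Each has a pointer to $a$ in this state and none in the other, so each is charged to a change. If this is the new state, we point them to $a$. If it is the old state, we set their parent pointers to \nil{} and then apply the reports of the sweep and the update of the exceptional items, which correct those whose parent is no longer $a$.

\head{Summary.}
An operation consists of $O(1)$ switches and steps. By Lemma~\ref{lem:return} and Section~\ref{sec:cost}, each step makes $O(k_0+1)$ reports for the plain diagram, and $O(k_1+1)$ for the pruned diagram. Rewriting the pointers takes constant time per report. We have proved:

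\begin{theorem}[Time to Maintain the Plain and Pruned Diagrams]\label{thm:sweep}
Under adjustments, insertions, deletions, cuts, and concatenations, the plain diagram can be maintained in worst-case time $O(\varphi(k_0))$ per operation, and the pruned diagram in worst-case time $O(\varphi(k_1))$, both in linear space.
\end{theorem}

\subsection{Walking.}

For the augmented diagram, a step has to find the changing peaks and their new inner targets, in order of level, and then repair the fans. We do the finding in both phases before we rewrite any pointer. Let $q$ be the number of changing peaks in the two phases, so that $q=O(k_2+1)$, and $q\le K$ for a move. The sweep finds them in time $O(\varphi(q))$. We now show how to do better with the help of the fans.

Fix a state, a side $X$, and an item $a$. Let $I$ be the set of levels at which a peak of $X$ would be changing and have inner target $a$ in this state, according to Lemma~\ref{lem:barrier} or~\ref{lem:pit}. Since $\ell_A$ and $\ell_B$ are monotone, $I$ is an interval, open at its lower end. The peaks of $X$ with levels in $I$ form a \emph{block}.

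\begin{lemma}[Blocks]\label{lem:blocks}
If $I\neq\emptyset$, then the block consists of the members of one fan of $a$ whose values lie in $I$. This fan has no higher member, unless $a=z$, or we are in state $u$ of a barrier step and $a=\ell_Y(w)$.
\end{lemma}
\begin{proof}
For $a=z$, all members of the fan on side $X$ are peaks of $X$, and the claim follows. Otherwise, take the fan that faces away from the gap if $a\in X$, and toward the gap if $a\in Y$. It contains the block. The lower end, $t'$, of $I$ is at least the value of every item from the gap up to $a$, and at least $u$ in a barrier step. Hence a member at level $t>t'$ is a peak of $X$ with inner target $a$. We show that $t\in I$, up to the stated exception.

In a pit step, $a=\ell(t)$, so $t\in I$. In state $w$ of a barrier step, $a=\ell_X(t)$. The side $X$ loses at the levels in $I$ and $\ell_X$ has not changed since, so it loses at $t$. If $t>w$, the inner target would be $\ell_Y(t)$, so $t\in I$. In state $u$, we have $a=\ell(t)=\ell_Y(t)$, so $X$ loses at $t$. Then $t\in I$ unless $t>w$, in which case $a=\ell_Y(w)$.
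\end{proof}

The exceptions concern at most two blocks, whose lowest members the search tree finds in time $O(\log n)$. So given $a$ and $I$, we can read a block from the old fans in constant time per member, plus $O(\log n)$ for the whole step.

To repair the fans, we remove the changing peaks and the exceptional items, and we reinsert them in order of value. By Lemma~\ref{lem:blocks} for the new state, all but at most two blocks are appended at the outer ends of their fans. The lowest members of those two, and the exceptional items, are placed with Lemma~\ref{lem:fans}. The repair takes time $O(\log n+q)$.

\head{Pit Steps.}
If the old state is $u$, we read the two blocks from the fans of $z$ and merge them. The new targets follow in order, since at a peak of level $t$, the item $\ell(t^+)$ is the lower of $\ell(t)$ and the outer target.

If the old state is $w$, we start with $t=\tau(w)$ and $a=\ell(t^+)$, provided $t<\infty$. As long as $a$ is higher than $u$, we read and merge the members of its two fans above $t$. If there is a next drop, then it is the highest of them, and its level and outer target are the next $t$ and $a$. Otherwise we are done. Every round but the last reads a changing peak. In both directions, the time is $O(\log n+q)$.

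\head{Barrier Steps.}
We \emph{walk} through the corners of both sides in increasing order, starting from $u$. The first corner of each side is found by a query. Let $a$ be the outer target of a corner of $X$. If $a$ is the lowest item of $X$, there is no further corner. Otherwise, $a$ is a minimum, and the next corner is the highest item of its outer hill, which is a stored target of $a$. So the walk takes constant time per corner.

Between consecutive corners, $\ell_A$, $\ell_B$, and the losing side are constant. The walk therefore yields the items $a$ and the intervals $I$ of both states. We read the blocks of the old state and get the new targets by merging with the sequence of corners. The time is $O(\log n+q)$ plus the number of corners passed.

Corners of the losing side are changing peaks. For a corner of the winning side at level $t$, call $a=\ell(t)$ its \emph{witness}. Different corners have different witnesses, and all but at most two witnesses are non-exceptional minima. We use the following observation.
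\begin{quote}
$(*)$ In state $u$, the inner hill of $a$ crosses the gap. It contains the first item higher than $t$ on the losing side, if there is one, while its items on the winning side are lower than $t$.
\end{quote}
This holds because $a$ is the lowest item in the two prefixes below $t$. There are three cases.

\smallskip\noindent\textsc{Case 1:} a cut or concatenation.
We stop the walk as soon as the losing side has no item above the current level, since no changing peaks remain. At every winning corner we pass, except possibly the last, the losing side has a higher item. By $(*)$, the inner target of the witness lies across the gap in the joined list, so it changes in Phase Two. The time is $O(\log n+q)$.

\smallskip\noindent\textsc{Case 2:} $z$ rises from $u$ to $w$.
Let $X$ be the side that loses at $w$, and let $t_0\ge u$ be the least level above which $\ell_Y$ is lower than $\ell_X(w)$. Both are found with $O(1)$ queries. Between $t_0$ and $w$, the side $X$ loses throughout, so the changing peaks there are all peaks of $X$. We list them with Proposition~\ref{prop:records}, and we get their new targets, $\ell_X(t)$, in order from their outer targets.

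We walk only up to $t_0$. If $t_0>u$, then $\ell$ changes at $t_0$, so no block of the old state straddles this level. Consider a winning corner at a level $u<t\le t_0$, with witness $a$. Since $\ell_Y(t)$ is higher than $\ell_X(w)$, which is higher than $\ell_Y(w)$, the side opposite to $a$ has an item lower than $a$ before its first item higher than $w$. Together with $(*)$, this shows that the inner hill of $a$ contains an item higher than $t$ and none higher than $w$. So the inner target of $a$ is not $z$ in state $u$, and it is $z$ in state $w$. Again every corner is charged to a changing peak, and the time is $O(\log n+q)$.

\smallskip\noindent\textsc{Case 3:} $z$ falls from $w$ to $u$.
We walk up to $w$. Whenever the value of $z$ passes a corner of $X$, the target of $z$ on side $X$ changes, so there are at most $K$ corners on the way. Neither the walk nor the sweep modifies anything, so we run them in alternation until one finishes. The time is $O(\min\{\log n+K,\varphi(q)\})$.

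\head{Summary.}
Case~3 occurs, in either phase, only in a retraction. Adding up over the $O(1)$ switches and steps of an operation, we get:

\begin{theorem}[Time to Maintain the Augmented Diagram]\label{thm:walk}
The augmented diagram can be maintained in linear space such that every operation other than a retraction takes worst-case time $O(\log n+k_2)$. Every adjustment, and every insertion or deletion of an interior item, takes worst-case time $O(\min\{\log n+K,\varphi(k_2)\})$.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

\subsection{Model.}

A data structure is a directed graph of constant out-degree. Each node carries the names of $O(1)$ items and arbitrary other data. An operation starts at $O(1)$ entry nodes, namely a fixed root and fixed handles of the items at which it acts. It visits further nodes only by following pointers. It may create nodes and rewrite visited ones, and it may copy names but not compute them. Its cost is the number of visited nodes, and all computation is free.

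An operation \emph{touches} a point if it visits a node that carries the name of one of the two items of the point. We require that it touch every point it removes. If arrows are maintained, it must also touch every unchanged point that receives a new arrow. This is what it takes to update or to report the diagram, and our algorithms do so within their time bounds.

In this model, $\Omega(\log n+k_2)$ is a lower bound for the augmented diagram. For the logarithmic term, repeat the second example in Section~\ref{sec:cost} with the values $j+0.6$ and $j+0.4$, for some $0\le j<p$. The two insertions have $k_2=O(1)$, the new arrow can end at any of $p$ points, and only $2^{O(T)}$ nodes are within $T$ steps of the entries. For the linear term, cutting the list $p,-p,\ldots,1,-1,-\frac12,p+1$ before its last item removes $\Theta(p)$ points, and $k_2=\Theta(p)$.

\subsection{Lists.}

Let $L=kr$ for integers $k,r\ge2$, and let $S=\{s_1<\ldots<s_k\}\subseteq\{1,\ldots,L\}$. We use the lists
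\begin{align*}
A&=a_{L+1},b_L,a_L,\ldots,b_1,a_1,z, &&f(a_s)=-s,\quad f(b_s)=s,\quad f(z)=L+2,\\
B(S)&=y,b'_1,a'_1,\ldots,b'_k,a'_k,y', &&f(y)=-\tfrac14,\quad f(b'_p)=s_p-\tfrac12,\quad f(y')=L+1 .
\end{align*}
For the plain diagram we set $f(a'_p)=-s_p-\frac12$, and for the pruned diagram we set $f(a'_p)=-\frac14-\frac{p}{4k}$. A \emph{round} concatenates $A$ and $B(S)$, lowers $z$ to $0$, raises it back, and cuts the list at the same place. Let $\pi_s=(-s,s)$ be the point of $b_s$ at the start of the round.

\begin{lemma}[Hard Rounds]\label{lem:round}
Each operation of a round makes $O(k)$ changes to the diagram in question, and the round touches $\pi_s$ for every $s\in S$.
\end{lemma}
\begin{proof}
All but $O(k)$ points and arrows are contributed by the $a_s$ and $b_s$ with $1\le s\le L$. While $f(z)=L+2$, the targets of $b_s$ are $a_{s+1}$ and $a_s$, and those of $a_s$ are $b_s$ and $z$, whether or not $B(S)$ is attached. Now let $f(z)=0$. The left targets of $a_s$ and $b_s$ stay the same.

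For the plain diagram, the right valley of $b_s$ contains $a'_p$ iff $s_p\le s$. So the right target remains $a_s$ for $s\notin S$. For $s=s_p$, it becomes $a'_p$, and $\pi_s$ is removed. The right target of $a_s$ becomes $b'_p$ for the first $p$ with $s_p\ge s$, or $y'$ if there is none. For $s\notin S$, this is higher than $b_s$, so the partner of $a_s$ remains $b_s$.

For the pruned diagram, all of $B(S)$ is higher than $a_1$. So the $b_s$ keep their targets, and the parent of each $a_s$ changes from $z$ to $y'$, which is the new highest item. The pruned diagram sees none of this. But the parent of $b'_p$ becomes $a_{s_p}$, so $\pi_{s_p}$ receives a new arrow.
\end{proof}

\begin{theorem}[Time Needed for the Plain and Pruned Diagrams]\label{thm:lower}
For all $1\le k\le n$, there is a collection of lists with $O(n)$ items each and $N=O(n^2\log n)$ items in total, and a distribution on rounds of four operations, such that the following holds. Every round restores the collection, and each of its operations has $k_0=O(k)$. Every data structure with $O(N)$ nodes that maintains the plain diagram has expected cost $\Omega(\varphi(k))$ in a random round, whatever happened before. The same is true for the pruned diagram and $k_1$.
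\end{theorem}
\begin{proof}
Let $e=O(1)$ bound the number of entry nodes of a round. Increasing $k$ and $n$ by a constant factor, we may assume $k\ge2e$. Put $r=\lceil n/k\rceil+1$ and $L=kr$. Since $(2+n/k)^k\ge n$, we have $\varphi(k)=O(k\log r)$. By Lemma~\ref{lem:round}, every round costs $\Omega(k)$, so we may assume that $r$ exceeds a large constant.

Let $g=\lceil9\ln L\rceil$, and divide $\{1,\ldots,L\}$ into $k$ intervals of length $r$. Choose $gr^2$ sets $S_j$ independently, each with one uniformly random element from every interval. Two given indices lie together in at most $g$ sets in expectation. By the Chernoff bound, they lie together in more than $2g$ sets with probability at most $\exp(-g/3)\le L^{-3}$. We can thus fix the sets so that no two indices lie together in more than $2g$ of them.

The collection consists of $gr$ copies, $A_i$, of $A$ and the lists $B(S_j)$, so $N=\Theta(gkr^2)$. A random round uses a uniformly random pair $(i,j)$. Write $\pi_{i,s}$ for the point $\pi_s$ of $A_i$, and say that a node \emph{holds} it if the node carries the name of one of its two items.

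Let $G$ be the data structure at the start of the round, and let $d\ge2$ bound its out-degree. The nodes of $G$ visited in round $(i,j)$ are spanned by a forest in $G$ whose edges lead away from at most $e$ roots. By Lemma~\ref{lem:round}, and because names can only be copied, this forest holds $\pi_{i,s}$ for all $s\in S_j$. Call $(i,j)$ \emph{cheap} if $G$ contains such a forest with at most $T$ nodes, and set $D=8T/k$. Call two points \emph{close} if some node of $G$ has directed paths of length at most $D$ to nodes that hold them. There are $O(Nd^{2D})$ close pairs.

For a cheap $(i,j)$, choose a node of the forest for each of the $k$ points, and list these nodes in preorder. At least $k-e\ge k/2$ consecutive pairs lie in a common tree, and their distances add up to at most $2T$. So at least $k/4$ of these pairs have distance at most $D$, and they are close. Each pair of points arises from at most $2g$ rounds. If half of the $g^2r^3$ rounds are cheap, the number of close pairs is therefore at least
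\[
  \frac{g^2r^3}{2}\cdot\frac k4\cdot\frac1{2g}=\frac{gkr^3}{16}=\Omega(Nr).
\]
This implies $d^{2D}=\Omega(r)$, and hence $T=\Omega(k\log r)$. For $T$ a small enough constant times $k\log r$, more than half of the rounds thus cost more than $T$, whatever choices the algorithm makes.
\end{proof}

The theorem applies afresh to each of a sequence of independent rounds, so it also bounds the amortized time of randomized algorithms. Since $\log(N/k)=O(\log n)$ and $\log N=O(\log n)$, the gap to $\log n+k$ is not an effect of having many lists: for $k=\sqrt n$, the bound is $\Omega(k\log N)$.

\subsection{Geometric Trees.}

The diagrams are defined in the same way for a piecewise linear map on a tree: where two components of the sublevel set merge, their lowest items are the two targets. Add the operation that \emph{links} an endpoint of one list to an interior item of another by an edge, and its inverse.

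\begin{corollary}[Time Needed for Trees]\label{cor:trees}
With links and their inverses, the lower bound of Theorem~\ref{thm:lower} holds for the augmented diagram and $k_2$, even if every tree has at most one item of degree three and none of higher degree.
\end{corollary}
\begin{proof}
Take the lists for the plain diagram, and insert an item of value $0$ between $a_1$ and $z$. A round links $y$ to this item and then undoes the link. In Phase One, the edge up to $z$ causes no merge, so the linked tree behaves like the concatenated list with $f(z)=0$. Hence $\pi_s$ is removed for $s\in S$, and all other $b_s$ keep both targets. Each removed $\pi_s$ has at most one incoming arrow. In Phase Two, every $a_s$ has targets $b_s$ and $z$ before and after the link, and the essential point of $A$ does not change. So $k_2=O(k)$, and the counting argument applies unchanged.
\end{proof}

\section{Discussion}\label{sec:discussion}

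On a pointer machine with linear space, a net change of size $k$ to the persistence diagram of a time series costs $\Theta(\log n+k\log(2+n/k))$, with or without the arrows between non-essential points. The additive bound $O(\log n+k)$ becomes possible for cuts, concatenations, and insertions once the arrows into the essential point are counted as well.

One case is left for the augmented diagram. The cost of a retraction lies between $\Omega(\log n+k_2)$ and $O(\varphi(k_2))$, and we do not know which is the truth. Our hard rounds do not decide it, since lowering $z$ redirects $L$ arrows to a new essential point. The lower bounds also rely on concatenations or links, and on the pointer machine. Is $O(\log n+k_0)$ possible for a single list with only local operations, or for all operations on a word RAM? Finally, is $O(\varphi(k_2))$ attainable for geometric trees?

\end{document}
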